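# Computing the Degree of Ambiguity of Patterns with Word Equations and Regular Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pattern is a word over constants and variables. Its degree of ambiguity is the largest number of substitutions that map it to one word, or infinity if there is no largest number. In 1994, Mateescu and Salomaa showed how to test for any given finite degree, and constructed patterns of all degrees $2^i3^j$. This left open whether finiteness of the degree is decidable, and whether other finite degrees occur.

We settle both questions. We prove that the degree is computable, even when the variables are subject to a Boolean combination of word equations and regular constraints. The reason is a gap: either the number of matches is bounded by an elementary function of the size of the input, or it grows at least logarithmically with the length of the word. Logarithmic growth does occur. We also construct a pattern of every positive integer degree over two letters.

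## 1 Introduction

Patterns with repeated variables are a basic way of describing strings. They appear in inductive inference [1], in regular expressions with back-references, and in query languages for information extraction [2]; see [13] for a survey. To *match* a pattern against a word is to find values for its variables that produce the word. When these values are the output of a query, one wants to know how many matches there can be.

For example, let $a,b$ be letters and $x,y$ be variables. A word of length $N$ has at most one match of $xx$, and exactly $N+1$ matches of $xy$. The pattern
$$x\,a\,x\,b\,y \tag{1}$$
lies in between, with $\Theta(\log N)$ matches in the worst case (Example 3.7).

For finite automata, the corresponding question is well understood. The number of accepting runs is unbounded exactly when some word labels paths $p\to p$, $p\to q$ and $q\to q$ for distinct useful states $p,q$ [18]. Repeated variables take us beyond finite automata, and natural problems become undecidable. Inclusion of pattern languages is one example [7, 4].

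The *degree of ambiguity* of a pattern was studied by Mateescu and Salomaa [14]. For each $k$, the existence of a word with $k$ matches can be expressed by word equations, so it can be tested with Makanin's algorithm [12]. Trying $k=1,2,\ldots$ finds the degree if it is finite, but never certifies that it is infinite. Mateescu and Salomaa also constructed patterns of all degrees $2^i3^j$. To our knowledge, two questions have remained open since their work. *Can one decide whether a pattern has finite degree? Is every positive integer, starting with 5, the degree of a pattern?*

**Contributions.** We answer both questions affirmatively.

Our main result (Theorem 3.1) is that the degree is computable in elementary time. It covers erasing and non-erasing substitutions, and allows any quantifier-free combination of word equations and regular constraints on the variables of the pattern.

The proof uses two conditions on the matches in a single word (Section 3). In the first, matches differ by long movements inside periodic factors. In the second, they separate from each other at successively smaller scales. Either condition can be pumped to give arbitrarily many matches, and every word with sufficiently many matches satisfies one of them (Section 4).

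Several ingredients adapt earlier ideas. Changing the lengths of periodic factors by solving a linear system is the method behind bounds on the exponent of periodicity [10]. Our hierarchy of markers is a variant of Krieger's marker lemma [11] and of string synchronising sets [9]. As in recompression [6], equal factors are parsed equally except near their ends. From these bounded descriptions we extract an analogue of the three paths of [18].

Our second result (Theorem 5.1) gives, for every $k\ge1$, an unconstrained pattern of degree exactly $k$ and length $O(k^4)$.

## 2 Preliminaries

**General Notation.** Let $[n]=\{1,\ldots,n\}$, and let $\Sigma$ be a finite alphabet. The *positions* of $w\in\Sigma^*$ are $0,\ldots,|w|$; they lie between letters and at the two ends. An interval $[i,j]$ has length $j-i$ and *content* $w[i,j]$, the factor between its endpoints. A function is *elementary* if it is computable in time bounded by a fixed tower of exponentials. We use Ramsey's theorem for pairs and quadruples, where the bounds are elementary.

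**Periods.** A word has period $p\ge1$ if any two of its letters at distance $p$ are equal. We write $\operatorname{per}(Y)$ for the least period of the content of an interval $Y$, and call $Y$ *$r$-periodic* if $\operatorname{per}(Y)\le r$. By the theorem of Fine and Wilf [3], a word with periods $p,q$ and length at least $p+q$ has period $\gcd(p,q)$.

**Fact 2.1.** *Let $r\ge1$.*

(a) *If two $r$-periodic intervals overlap in at least $2r$ letters, then they and their union have the same least period.*

(b) *An interval that is not $r$-periodic has a subinterval of length at most $3r$ that is not $r$-periodic.*

For (a), apply the theorem of Fine and Wilf to the overlap. For (b), if all subintervals of length $2r+1$ of a longer interval were $r$-periodic, we could join them from left to right using (a).

**Patterns.** A *pattern* is a word over $\Sigma$ and a set of variables. A *constrained pattern* is a pair $(\alpha,\varphi)$. Here $\alpha$ is a pattern, and $\varphi$ is a Boolean combination of equations between patterns and constraints $x\in L$, with $L$ given by a finite automaton. Every variable of $\varphi$ must occur in $\alpha$. The alphabet is part of the input.

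A *match* in $w$ is a substitution $h$ of words for the variables of $\alpha$ such that $h(\alpha)=w$ and $h\models\varphi$. Let $\operatorname{amb}(N)$ be the largest number of matches in a word of length at most $N$. The *degree* is $\sup_N\operatorname{amb}(N)$. Non-erasing substitutions are obtained by adding the constraints $x\in\Sigma^+$.

**Theorem 2.2** ([12, 17, 15]). *Satisfiability of Boolean combinations of word equations and regular constraints is decidable in polynomial space.*

## 3 Pumping Conditions and a Decision Procedure

The main result of the paper is the following.

**Theorem 3.1.** *There is an elementary function $B$ such that every constrained pattern of size $n$ either has degree at most $B(n)$, or satisfies $\operatorname{amb}(N)=\Omega(\log N)$. The degree is computable in elementary time.*

Constants in asymptotic statements about $N$ may depend on the pattern. We first replace substitutions by tuples of positions.

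**Definition 3.2 (Cut systems).** A *cut system* consists of a number $m\ge2$, a morphism $\mu:\Sigma^*\to M$ into a finite monoid, elements $\mu_1,\ldots,\mu_{m-1}\in M$, and a set $\mathcal E$ of quadruples $(a,b,c,d)\in[m]^4$ with $a\le b$ and $c\le d$. A *solution* on $w$ is a tuple of *cuts* $0=s_1\le\cdots\le s_m=|w|$ such that
$$\mu(w[s_i,s_{i+1}])=\mu_i\quad(i<m),\qquad w[s_a,s_b]=w[s_c,s_d]\quad((a,b,c,d)\in\mathcal E).$$

**Lemma 3.3.** *From a constrained pattern one can compute, in elementary time, a word $w_0$ and finitely many cut systems with the following property. For every $w$, the solutions of each system on $w_0w$ map injectively to matches in $w$, and every match arises from some system. Words without the prefix $w_0$ have no solutions.*

*Proof.* Replace each constant by a variable constrained to be that letter, and prefix $\alpha$ with one occurrence of each such variable. This accounts for $w_0$.

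Put marks at both ends of every variable occurrence in $\alpha$, and call the interval between two marks a *span*. The marks determine the substitution. Being a match is a Boolean combination of regular constraints on spans and equations between sequences of spans. Consider each disjunct of its disjunctive normal form separately.

Take a literal $XU\bowtie YV$, where $X,Y$ are spans and $\bowtie$ is $=$ or $\ne$. We branch into the following exhaustive cases.

1. The content of $Y$ is a prefix of that of $X$. Add a mark splitting $X$ into $X_1X_2$, record $X_1=Y$, and continue with $X_2U\bowtie V$.
2. The content of $X$ is a proper prefix of that of $Y$. Proceed symmetrically, and require the remainder of $Y$ to be nonempty.
3. Neither is a prefix of the other. Split both spans, and record $X_1=Y_1$, $X_2\in e\Sigma^*$ and $Y_2\in e'\Sigma^*$ for a choice of letters $e\ne e'$. This decides the literal.

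In each branch, the old marks determine the new ones uniquely. Each step decides the literal or decreases its number of spans. A literal with an empty side is a Boolean combination of emptiness tests.

Thus only equalities between single spans and regular constraints remain. Let $\mu$ recognise all the languages used. Branching on the order of the marks and on the $\mu$-values between consecutive marks gives the cut systems. ∎

Fix a cut system and a word $w$. For a nonempty collection $I$ of solutions on $w$, define the *zone* of the $i$-th cut and the *scale* of $I$ by
$$Z_i(I)=\Big[\min_{s\in I}s_i,\ \max_{s\in I}s_i\Big],\qquad \rho(I)=\max_{i\in[m]}\operatorname{per}(Z_i(I)).$$
A sequence of distinct solutions is *monotone* if every difference $s_b-s_a$ is non-increasing or non-decreasing along it. Since $s_1=0$, every cut then moves monotonically.

The first pumping condition describes long movements inside periodic factors.

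> **Slide$(L)$.** There are $r\ge1$ and a monotone sequence $I$ of $L$ solutions such that $\rho(I)\le r$, and $\|s-t\|_\infty\ge Lr$ for all distinct $s,t\in I$.

The second describes solutions that leave a shrinking cluster one at a time.

> **Nest$(K)$.** Put $C=K+2$. There are sets of solutions $I_1\supseteq\cdots\supseteq I_K$ and members $s^j\in I_j$ such that, with $r_j=\rho(I_j)$, the following hold for all $j<K$.
>
> (i) $r_j\ge Cr_{j+1}$.
>
> (ii) For some $i_j\in[m]$, an interval $Y_j$ that is not $r_{j+1}$-periodic lies between $s^j_{i_j}$ and $Z_{i_j}(I_{j+1})$, at distance at least $Cr_{j+1}$ from both.

**Proposition 3.4.** *There is $L\ge2$, elementary in $m$ and $|M|$, with the following property. If some word satisfies* Slide$(L)$*, then for every $k$ some word of length $O(k)$ has at least $k$ solutions.*

The proof, in Appendix A, lengthens the periodic factors while preserving all equalities. This gives the cuts room to slide.

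**Proposition 3.5.** *There is $K\ge2$, elementary in $m$ and $|M|$, with the following property. If some word satisfies* Nest$(K)$*, then for every $k$ some word of length $2^{O(k)}$ has at least $k$ solutions.*

The proof is in Appendix B. We parse the word into blocks at each scale $r_j$, so that a solution is described by boundedly many equations near its cuts. We then find two scales with matching descriptions, between which one solution splits into two. Iterating the passage between these scales adds a solution each time.

**Proposition 3.6.** *For all $L,K\ge2$ there is a bound, elementary in $m,L,K$, such that every word with more solutions than this bound satisfies* Slide$(L)$ *or* Nest$(K)$.

This is proved in Section 4.

*Proof of Theorem 3.1.* Apply Lemma 3.3. For each system, take $L,K$ from Propositions 3.4 and 3.5, and then the bound of Proposition 3.6. Choose an elementary $B$ such that $B(n)$ is at least the sum of these bounds. If a word has more than $B(n)$ matches, then some system exceeds its bound. One of the two pumping conditions holds, and Lemma 3.3 gives $\operatorname{amb}(N)=\Omega(\log N)$.

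To test whether the degree is at least $k$, take $k$ copies of the variables. Require that all copies satisfy $\varphi$, give the same value to $\alpha$, and are pairwise distinct as tuples. Theorem 2.2 decides this formula. Performing the tests for $k\le B(n)+1$ determines the degree, which is infinite exactly when the last test succeeds. ∎

The logarithm in Theorem 3.1 is optimal.

**Example 3.7.** Consider pattern (1). Let $u_0=\varepsilon$ and $u_{k+1}=u_kau_kb$. The word $u_k$ has length $2^{k+1}-2$ and has matches with $x=u_0,\ldots,u_{k-1}$.

Conversely, suppose that three matches in one word give $x$ the values $u,u',u''$, where $|u|<|u'|<|u''|\le\frac32|u|$. Put $q=|u'|-|u|$ and $q'=|u''|-|u'|$. The word $u$ occurs at positions $|u|+1$ and $|u'|+1$, and the first of these occurrences is followed by $b$. Hence $ub$ has period $q$. Similarly, $u'$ has period $q'$. By the theorem of Fine and Wilf, $u$ has period $\gcd(q,q')$, and therefore so does $u'$. Since $u'$ begins with $ua$, both $ua$ and $ub$ have period $q\le|u|$, a contradiction. Thus $\operatorname{amb}(N)=\Theta(\log N)$. ∎

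## 4 Many Solutions Force a Pumping Condition

*Proof of Proposition 3.6.* Put $C=K+2$ and $Q=L^2Cm$. By Ramsey's theorem, a sufficiently large set of solutions contains a monotone sequence $J_0$ with $Q^{2K}+1$ members.

For $k<2K$, divide $J_k$ into $Q$ consecutive *parts* of equal size, where neighbouring parts share an endpoint. Let $J_{k+1}$ be a part of least scale. There are two cases.

*Case 1: $\rho(J_{k+1})>\rho(J_k)/C$ for some $k$.* Put $r=\rho(J_k)$. Every part of $J_k$ has scale greater than $r/C$, so its two endpoints are at $\ell_1$-distance greater than $r/C$. These distances add along a monotone sequence. Taking every $(LCm)$-th endpoint gives $L$ solutions at pairwise $\ell_\infty$-distance at least $Lr$. Their scale is at most $r$, so Slide$(L)$ holds.

*Case 2: $\rho(J_k)\ge C\rho(J_{k+1})$ for all $k$.* Put $I_j=J_{2j-2}$ for $j\in[K]$. Condition (i) of Nest$(K)$ is immediate. For $j<K$, every part of $I_j$ has scale at least
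$$\rho(J_{2j-1})\ge C\rho(J_{2j})=Cr_{j+1}.$$
As $Q\ge4m+2$, at least $2m+1$ parts lie on one side of $J_{2j-1}$. Three of them attain their scale at the same cut $i_j$. The three corresponding zones have least period, and hence length, at least $Cr_{j+1}$.

Let $Y_j$ be the middle zone, and let $s^j$ be the endpoint of $I_j$ on that side. By monotonicity, the other two zones separate $Y_j$ from $s^j_{i_j}$ and from $Z_{i_j}(I_{j+1})$. This proves (ii). Choose $s^K\in I_K$ arbitrarily. ∎

## 5 Patterns of Every Finite Degree

**Theorem 5.1.** *For every $k\ge1$ there is a pattern of length $O(k^4)$, with constants in $\{a,b\}$, whose degree is exactly $k$. This holds over every alphabet containing $a,b$, for both erasing and non-erasing substitutions.*

It suffices to construct a tuple of patterns. Indeed, the value of $\beta a\gamma\beta b\gamma$ determines the values of $\beta$ and $\gamma$, since its two halves differ only at the displayed letters. This is the standard way of combining word equations; see [8]. A *fibre* of a tuple is the set of substitutions that give it a fixed value.

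We start with a switch that has at most two states. Its third pattern is a binary variant of the degree-two example of [14].

**Lemma 5.2.** *For two distinct substitutions in one fibre of*
$$\operatorname{Sw}(x,y)=(\,xy,\ \ x\,ab\,y,\ \ x\,a\,x\,ba\,y\,b\,y\,),$$
*the lengths of $x$ differ by exactly 2. The pairs $(baab,ba)$ and $(ba,abba)$ lie in one fibre.*

*Proof.* By the first pattern, the substitutions have the form $(ud,v)$ and $(u,dv)$ with $d\ne\varepsilon$. The second pattern gives $d\,ab=ab\,d$, so $d=(ab)^n$ for some $n\ge1$. Put $A=au$. Cancelling the initial $u$ in the third pattern and comparing prefixes gives
$$dA=A\,ba\,(ab)^{n-1}.$$
Thus $A$ is a prefix of $dA$, so $dA$ is a prefix of $(ab)^\omega$. If $n\ge2$, the right-hand side contains $aa$. Hence $n=1$.

Both stated pairs give the value $(baabba,\ baababba,\ baababaabbababba)$. ∎

*Proof of Theorem 5.1.* For $k=1$, take the pattern $x$. Otherwise, put $n=k-1$ and take variables $t_1,\ldots,t_n$. For each $e\subseteq[n]$ of size one or two, take fresh variables $x_e,y_e$ and the patterns
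$$\operatorname{Sw}(x_e,y_e),\qquad x_e\prod_{i\in e}t_i .$$

For $0\le l\le n$, define $h_l$ as follows. It sends $t_i$ to $abab$ if $i=l$, and to $ab$ otherwise. It sends $(x_e,y_e)$ to $(ba,abba)$ if $l\in e$, and to $(baab,ba)$ otherwise. The last pattern then always has value $ba(ab)^{|e|+1}$. So these $k$ non-erasing substitutions lie in one fibre.

Now consider any fibre. By Lemma 5.2, each $|x_e|$ takes at most two values on it, and hence so does $\sum_{i\in e}|t_i|$. The lengths $|t_i|$ determine a member of the fibre. We may therefore identify a member with the set of those $i$ for which $|t_i|$ exceeds its minimum on the fibre.

If these sets had all four possible intersections with some pair $\{i,j\}$, then $|t_i|+|t_j|$ would take at least three values. By Sauer's lemma [16], a family of subsets of $[n]$ with no such pair has at most $n+1=k$ members.

Finally, combining the $O(k^2)$ patterns along a balanced binary tree gives one pattern of length $O(k^4)$. ∎

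## 6 Conclusion

We have shown that the degree of ambiguity of a constrained pattern is computable, that unbounded ambiguity grows at least logarithmically, and that every positive integer is the degree of a pattern. Our elementary bound comes from Ramsey's theorem, and we leave the exact complexity open.

We count complete matches. The proof does not cover queries that hide some variables by existential quantification. Linear length constraints are also outside its scope. Appending two fresh variables to a pattern reduces satisfiability to infinite ambiguity, so the undecidability result of the recent preprint [5] would carry over to that extension.

# Appendix

## A Proof of Proposition 3.4: Sliding in Periodic Factors

We need a lemma that turns approximate linear relations into exact ones.

**Lemma A.1.** *Let $x\in\mathbb Z^n$ and $T>0$. There is $y\in\mathbb Q^n$ with $\|y-x\|_\infty\le2^nn!\,T$ such that $f(y)=0$ for every linear form $f$ with coefficients in $\{-2,\ldots,2\}$ and $|f(x)|\le T$.*

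*Proof.* Choose a maximal independent family $f_1,\ldots,f_k$ of these forms, and a nonsingular $k\times k$ submatrix of their coefficient matrix. Solve $f_i(e)=f_i(x)$ with $e$ supported on the columns of that submatrix. Its determinant is a nonzero integer, so Cramer's rule gives $\|e\|_\infty\le2^nn!\,T$. Take $y=x-e$. ∎

Put
$$\kappa=2^{4m}(4m)!,\qquad H=|M|+4,\qquad G=H\kappa^{4m+1}.$$

### A.1 Fast and Slow Cuts

Take $w$, $r$ and a sequence as in Slide$(L)$. For two members of the sequence and each pair $a<b$, record the largest $k\in\{0,\ldots,m^2+1\}$ such that their values of $s_b-s_a$ differ by at least $G^kr$. Record $-1$ if there is none. This colours the two-element subsets of the sequence.

Choose $L\ge G^{m^2+1}$ large enough to guarantee four members on which the colouring is constant. Let $s,t$ be the middle two. Some $k\in\{0,\ldots,m^2\}$ is not recorded for any pair $a<b$. Put $D=G^kr$. Every pair $a<b$ is then of one of two kinds:

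- *slow*: the difference changes by less than $D$ between any two of the four solutions;
- *fast*: it changes by at least $GD$ between any two of them.

Call cut $i>1$ fast if $(1,i)$ is fast, and call all other cuts slow. Some cut is fast, since $L\ge G^{m^2+1}$.

A *run* of a word is a maximal $r$-periodic interval of length at least $4r$. By Fact 2.1, an $r$-periodic interval that overlaps a run in at least $2r$ letters is contained in it. In particular, distinct runs overlap in fewer than $2r$ letters. A run containing $p$ contains $[p-2r,p]$ or $[p,p+2r]$, so each position lies in at most two runs. The runs of a factor are its intersections of length at least $4r$ with runs of $w$.

Since $s,t$ are the middle members of a monotone sequence of four, we have the following.

**(F1)** The zone of a fast cut $i$ lies in a run $R_i$. Both $s_i$ and $t_i$ are at distance at least $GD$ from its ends, and so lie in no other run.

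**(F2)** If the pair $a<b$ is fast, then $s_b-s_a\ge GD$.

### A.2 The Direction of Sliding

Apply Lemma A.1 to $\delta=t-s$ with $T=D$, and clear denominators. We obtain $v\in\mathbb Z^m$ with $v_a=v_b$ for slow pairs. Since $v_1=0$ and $G>\kappa$, we have $v_i\ne0$ exactly for the fast cuts. Both $s$ and $t$ satisfy the equalities of $\mathcal E$, so comparing lengths gives
$$v_b-v_a=v_d-v_c\qquad((a,b,c,d)\in\mathcal E). \tag{2}$$

**Lemma A.2.** *Let $(a,b,c,d)\in\mathcal E$ and $u=w[s_a,s_b]$. If a run of $u$ is a proper prefix of $u$, then $v_a=v_c$. If a run of $u$ is a proper suffix, then $v_b=v_d$.*

*Proof.* The assertions are symmetric, so we prove the first. The two occurrences of the prefix lie in runs $R,R'$ of $w$. Their right ends $E<s_b$ and $E'<s_d$ satisfy $E-s_a=E'-s_c$. If $a,c$ are both slow, we are done. Otherwise we may assume that $a$ is fast. Then $R=R_a$, and both $E-s_a$ and $E-t_a$ are at least $GD$.

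We have $t_b>E-D$. This is immediate if $b$ is slow. If $b$ is fast, then $R_b$ extends beyond $E$, so it starts after $E-2r$, and (F1) applies. Likewise, $t_d>E'-D$.

Let $\ell$ be the length of the longest $r$-periodic prefix of $w[t_a,t_b]=w[t_c,t_d]$. The first occurrence gives
$$\ell=\min(E,t_b)-t_a>(G-1)D.$$
The $r$-periodic interval $[t_c,t_c+\ell]$ overlaps $R'$ in at least $2r$ letters. For fast $c$, this follows from (F1). For slow $c$, it follows from $|t_c-s_c|<D$ and $E'-s_c\ge GD$. The interval therefore lies in $R'$, and
$$\ell=\min(E',t_d)-t_c.$$
Both $E-t_a$ and $E'-t_c$ thus belong to $[\ell,\ell+D)$. Hence $|\delta_a-\delta_c|<D$, and $v_a=v_c$ by the choice of $v$. ∎

### A.3 Making Room

The cuts of $s$ divide every run of $w$ into *pieces*. Call a run *split* if it has more than one piece. The split runs have $n\le4m$ pieces in total, of lengths $\ell_1,\ldots,\ell_n$.

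For some $T=Hr\kappa^k$ with $0\le k\le n$, no $\ell_i$ lies in $(T,\kappa T]$. Note that $T<GD$. Apply Lemma A.1 to $(\ell_i)$ and this $T$, and clear denominators. We obtain integers $u_i\ge0$, positive exactly when $\ell_i>T$. Moreover, whenever two subsets of the $\ell_i$ have equal sums, so do the corresponding subsets of the $u_i$. We can therefore define
$$f\Big(\sum_{i\in A}\ell_i\Big)=\sum_{i\in A}u_i\qquad(A\subseteq[n]),$$
and put $f(\ell)=0$ for all other $\ell$. The function $f$ is additive over the lengths of the pieces of any run. Also, $f(\ell)>0$ implies $\ell>Hr$.

For a position $e$, put $v(e)=v_i$ if $e=s_i$, and $v(e)=0$ if $e$ is not a cut. This is well defined by (F2). It vanishes at the ends of runs by (F1). For a piece $\pi=[e,e']$, put $v_\pi=v(e')-v(e)$.

If $v_\pi\ne0$, then $\pi$ joins a fast cut to an end of its run, or joins the two cuts of a fast pair. In both cases $\pi$ belongs to a split run and has length at least $GD$. Hence $f(|\pi|)>0$.

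### A.4 Completing the Proof

Let $P=r!\,|M|!$ and $V=\max_\pi|v_\pi|$. Fix integers $0\le\lambda\le k$. At the midpoint of every piece $\pi$, rounded down, insert
$$P\big(kVf(|\pi|)+\lambda v_\pi\big)$$
letters that continue the period of its run. This number is nonnegative, and is zero unless $|\pi|>Hr$. Carry the cuts of $s$ along with the insertions.

Every insertion takes place at distance at least $2r$ from the ends of its piece. In any word, the result of inserting whole periods at distance at least $2r$ from the ends of runs depends only on the total inserted into each run. Indeed, the permitted positions of different runs form disjoint intervals, and an insertion can be moved by one letter within its interval without changing the result.

*The new word does not depend on $\lambda$.* This holds because the $v_\pi$ sum to zero in each run. The word has length $O(k)$.

*The monoid constraints hold.* A modified piece has the form $z^ez'$ with $e\ge|M|$, and $e$ increases by a multiple of $|M|!$. Its $\mu$-value is unchanged, and it has no cut in its interior. We may apply this argument to one insertion at a time, since no insertion point lies in another piece.

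*The equalities hold.* Let $u=w[s_a,s_b]=w[s_c,s_d]$, with $(a,b,c,d)\in\mathcal E$. All insertions into either occurrence take place at permitted positions of runs of $u$. A run of $u$ located at $[e,e']$ in $w$ is a union of consecutive pieces, and receives
$$P\big(kVf(e'-e)+\lambda(v(e')-v(e))\big)$$
letters. This total is the same in both occurrences. If the run is all of $u$, use (2). Otherwise, an endpoint in the interior of $u$ is the end of a run of $w$ and contributes zero, while an endpoint at an end of $u$ is covered by Lemma A.2.

*The solutions are distinct.* Summing over the pieces to the left of $s_i$, we find that its new position is $\lambda Pv_i$ plus a term independent of $\lambda$. Since $v\ne0$, the choices $\lambda=0,\ldots,k$ give $k+1$ distinct solutions on one word. ∎

## B Proof of Proposition 3.5: Pumping Between Scales

Take $w$, $I_j$, $s^j$, $r_j$, $i_j$ and $Y_j$ as in Nest$(K)$. We choose $K$ in Section B.3, from a number of colours that depends only on $m$ and $|M|$.

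### B.1 Markers

**Lemma B.1.** *There are sets of positions $B_1\subseteq\cdots\subseteq B_K$, called markers, with the following properties.*

(a) *Distinct members of $B_j$ are more than $r_j$ apart.*

(b) *If $[p-5r_j,p+5r_j]$ and $[p'-5r_j,p'+5r_j]$ lie in $w$ and have equal contents, then $p\in B_j$ if and only if $p'\in B_j$.*

(c) *For $k<K$, some member of $B_{k+1}$ lies strictly between $s^k_{i_k}$ and $Z_{i_k}(I_{k+1})$.*

*Proof.* For $k<K$, Fact 2.1(b) gives intervals
$$Y_k\supseteq Y_{k,k+1}\supseteq\cdots\supseteq Y_{k,K},$$
where $Y_{k,j}$ has length at most $3r_j$ and is not $r_j$-periodic. Choose a position $P_k\in Y_{k,K}$.

Let $B_{K+1}$ contain all positions of $w$. We construct $B_K,\ldots,B_1$ in this order, maintaining the invariant that $B_j$ has a member within distance $(K+1)r_j$ of $P_k$ for every $k<j$.

Suppose that $B_{j+1}$ is given. For each $k<j$, choose $Q_k\in B_{j+1}$ within distance $r_j$ of $P_k$. For $j=K$ take $Q_k=P_k$; otherwise use the invariant and $r_j\ge Cr_{j+1}$. The *window* of a position $p$ is $w[p-4r_j,p+4r_j]$, where $w$ is padded with a new letter on both sides. The window of $Q_k$ contains $Y_{k,j}$. Thus any two positions with this window are more than $r_j$ apart.

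Give $p\in B_{j+1}$ the *rank* $k$ if $k<j$ is least such that $p$ and $Q_k$ have equal windows. Other positions have no rank. Let $B_j$ consist of the ranked positions that have no position of smaller rank within distance $r_j$.

Two ranked positions within distance $r_j$ have different ranks, which proves (a). Membership in $B_j$ depends only on the windows, and on membership in $B_{j+1}$, of positions within distance $r_j$. As $5r_{j+1}\le4r_j$ for $j<K$, this proves (b) by induction.

Starting from $Q_k$, we can move to a position of smaller rank within distance $r_j$ until we reach $B_j$. This takes at most $K$ steps and proves the invariant. For $j=k+1$, the invariant gives (c), because $C>K+1$. ∎

### B.2 Blocks and Realisations

The set $B_j$ divides $w$ into nonempty *blocks of level $j$*. The *name* of a block consists of its content and, for each $j'>j$, the relative positions of the members of $B_{j'}$ in its interior. Let $\Gamma_j$ be the finite set of names, and let $w_j\in\Gamma_j^*$ list the names of the blocks in order. For $j<j'$, subdividing blocks defines a non-erasing morphism
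$$\theta_{j,j'}:\Gamma_j^*\to\Gamma_{j'}^*,\qquad\theta_{j,j'}(w_j)=w_{j'}.$$
An *interpretation of level $j$* is a morphism $g:\Gamma_j^*\to\Sigma^*$ that sends every name to a nonempty word with the same $\mu$-value as its content.

Let $s$ be a solution on $w$. A block of level $j$ is *near* $s$ if it meets $[s_i-5r_j,s_i+5r_j]$ for some $i$. By Lemma B.1(a), at most $11m$ blocks are near $s$. Let $\nu_j(s)$ list their names from left to right. The cuts of $s$ divide these blocks into at most $12m$ nonempty *cells*.

Consider $(a,b,c,d)\in\mathcal E$, and put $\Delta=s_c-s_a$. By Lemma B.1(b), translation by $\Delta$ preserves membership in each of $B_j,\ldots,B_K$ on the possibly empty interval $[s_a+5r_j,s_b-5r_j]$.

If this interval contains no member of $B_j$, we call the equality $w[s_a,s_b]=w[s_c,s_d]$ itself a *residue*. Otherwise, let $p,q$ be the first and last such members. The residues are then
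$$w[s_a,p]=w[s_c,p+\Delta],\qquad w[q,s_b]=w[q+\Delta,s_d].$$
The blocks between $p$ and $q$ have the same names as their translates. In either case, each side of a residue is a sequence of consecutive cells.

The *shape* $\tau_j(s)$ records:

- the number of near blocks, and the number of cells in each;
- the $\mu$-value of every cell;
- for every $i$, which cell begins at $s_i$, or that $s_i=|w|$;
- the residues, as pairs of lists of cell numbers.

The number of shapes has an elementary bound depending only on $m$ and $|M|$.

A *realisation* of $s$ under $g$ assigns a nonempty word to every cell. It must preserve $\mu$-values and satisfy the residues. Moreover, the words of the cells of each near block must concatenate to the $g$-image of its name.

A realisation places the cuts of $s$ in $g(w_j)$. Let $T_j(s,g)$ be the set of tuples of positions obtained in this way. Different realisations give different tuples, since every boundary between two cells of one block is a cut.

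**Lemma B.2.**

(a) *Every member of $T_j(s,g)$ is a solution on $g(w_j)$.*

(b) *The number $|T_j(s,g)|$ depends only on $\tau_j(s)$ and the list of words $g(\nu_j(s))$.*

(c) *If $j<j'$ and $g'$ is an interpretation of level $j'$, then $T_{j'}(s,g')\subseteq T_j(s,g'\circ\theta_{j,j'})$.*

(d) *If a member of $B_j$ lies strictly between $s_i$ and $s'_i$ for some $i$, then $T_j(s,g)\cap T_j(s',g)=\emptyset$.*

*Proof.* Together with $g$, a realisation assigns a word to every interval with endpoints in $B_j\cup\{s_1,\ldots,s_m\}$. This assignment preserves concatenation, nonemptiness and $\mu$-values. Each equality of $\mathcal E$ follows from its residues and the equality of the intervening names. This proves (a). Part (b) follows from the definition of a realisation.

For (c), a realisation at level $j'$ assigns words to all cells of level $j$. They have the required $\mu$-values and concatenate to the required block images. It remains to check the residues of level $j$. A residue that is a whole equality holds by (a). Otherwise, its markers $p,q$ belong to $B_{j'}\cap[s_a+5r_{j'},s_b-5r_{j'}]$. The left residue of level $j$ therefore consists of the left residue of level $j'$, followed on both sides by blocks with equal names. The right residue is symmetric.

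For (d), the image of the marker in $g(w_j)$ lies strictly between the $i$-th cuts of any two such realisations. ∎

**Lemma B.3.** *At most $22m$ blocks of level $j$ are near some member of $I_j$.*

*Proof.* Write $r=r_j$. Each zone $Z_i(I_j)=[e,e']$ has a period $q\le r$. If $p\in B_j\cap[e+5r,e'-6r]$, then $p+q\in B_j$ by Lemma B.1(b), contradicting Lemma B.1(a). The markers in $[e-5r,e'+5r]$ therefore lie in two intervals of lengths $10r$ and $11r$. There are at most 21 of them, so at most 22 blocks meet $[e-5r,e'+5r]$. ∎

### B.3 Finding a Loop

Colour every quadruple $k<k'<j<l$ in $[K]$ with the following data:

- the shapes $\tau_j(s^k)$, $\tau_j(s^{k'})$ and $\tau_j(s^l)$;
- which entries of the three lists $\nu_j(s^k)$, $\nu_j(s^{k'})$, $\nu_j(s^l)$ are equal to each other;
- which of the blocks of Lemma B.3, numbered from the left, are near $s^l$.

The last item is meaningful because $s^l\in I_j$. The number of colours is bounded independently of $K$. Choose $K$ large enough to guarantee six indices
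$$k_1<k_2<j<k_3<j'<k_4$$
all of whose quadruples have the same colour. Write $x,x',y,z$ for $s^{k_1},s^{k_2},s^{k_3},s^{k_4}$, respectively.

Comparing $(k_1,k_2,j,k_3)$ with $(k_1,k_2,j,k_4)$ shows that $y$ and $z$ have the same near blocks and the same shape at level $j$. Hence
$$T_j(y,g)=T_j(z,g)\quad\text{for every interpretation }g. \tag{3}$$

Next, the triples $(x,x',z)$, $(x,y,z)$ and $(x',y,z)$ at level $j'$ all have the same shapes and equalities of names as $(x,x',z)$ at level $j$. Since $x'$ occurs in both the first and the second place, we obtain
$$\tau_{j'}(x)=\tau_{j'}(y)=\tau_j(x),\qquad\tau_{j'}(z)=\tau_j(z). \tag{4}$$
For the same reason, the pairs $(x,z)$ and $(y,z)$ at level $j'$ both have the same equalities of names as $(x,z)$ at level $j$.

Define a partial map $\eta:\Gamma_{j'}\to\Gamma_j$ entry by entry:
$$\nu_{j'}(x)\mapsto\nu_j(x),\qquad\nu_{j'}(y)\mapsto\nu_j(x),\qquad\nu_{j'}(z)\mapsto\nu_j(z).$$
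To see that $\eta$ is well defined, it remains to consider an equality $\nu_{j'}(x)_p=\nu_{j'}(y)_q$. The same equality holds for the pairs $(x,x')$ and $(x',y)$, so
$$\nu_{j'}(x')_p=\nu_{j'}(y)_q=\nu_{j'}(x)_p=\nu_{j'}(x')_q.$$
Since $x'$ is the first member of $(x',y,z)$, this gives $\nu_j(x)_p=\nu_j(x)_q$, as required. By (4), $\eta$ preserves the $\mu$-values of contents.

### B.4 Completing the Proof

Let $g$ be an interpretation of level $j$ with $T_j(x,g)\ne\emptyset$. Define an interpretation $g'$ of level $j'$ as $g\circ\eta$ on the domain of $\eta$, and send every other name to its content. By (4) and Lemma B.2(b),
$$|T_{j'}(x,g')|=|T_{j'}(y,g')|=|T_j(x,g)|>0,\qquad|T_{j'}(z,g')|=|T_j(z,g)|.$$

Put $g^+=g'\circ\theta_{j,j'}$. By Lemma B.2(c), the set $T_j(x,g^+)$ is again nonempty. By the same lemma and (3),
$$T_j(z,g^+)\supseteq T_{j'}(y,g')\cup T_{j'}(z,g').$$
This union is disjoint. Indeed, $z\in I_{k_3+1}$ and $B_{k_3+1}\subseteq B_{j'}$, so Lemmas B.1(c) and B.2(d) apply. Consequently,
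$$|T_j(z,g^+)|\ge|T_j(z,g)|+1.$$

Start with the interpretation that sends every name to its content. It realises $x$, so the step $g\mapsto g^+$ can be iterated. After $k$ steps, the word $g(w_j)$ has at least $k$ solutions by Lemma B.2(a). Each step increases the largest length of the image of a name by at most a constant factor, so this word has length $2^{O(k)}$. ∎
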